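\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{{\noindent\bf Proof:}}{{\hfill$\Box$}\\}

\def\ep{\varepsilon}
\def\s{\sigma}
\def\bU{\bar U}
\def\mBR{\mathbb R}
\def\mK{\mathcal K}
\def\mM{\mathcal M}
\def\mD{\mathcal D}
\def\mN{\mathcal N}
\def\mV{\mathcal V}
\def\av#1{\langle #1\rangle}

\begin{document}

\title[Large data stability of transonic shocks]{Large Data Stability of Steady Transonic Euler Shocks in Divergent Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that steady transonic shocks in divergent quasi-one-dimensional nozzles attract entropy solutions with arbitrarily large data. This holds in every such nozzle if the shock is strong enough, and for every shock if the nozzle is straight enough. With no condition on the strength or on the area ratio, we prove asymptotic stability under perturbations that are small only in $L^2$. The gas is polytropic with $5/3\le\gamma\le3$. The solutions are merely bounded and may contain vacuum. No trace property is assumed.
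\end{abstract}

\maketitle

\section{Introduction and Main Results}

Isentropic flow through a nozzle of cross section $a(x)$ is described by
\begin{equation}\label{Euler}
U_t+f(U)_x=-k(x)\,u\,U,\qquad U=(\rho,m),\quad f(U)=(m,P),\quad k=\frac{a'}{a},
\end{equation}
where $m=\rho u$ and $P=\rho u^2+p$. The gas is polytropic, with the normalization
\[
p=\frac{\theta^2}{\gamma}\rho^\gamma,\qquad \theta=\frac{\gamma-1}2,\qquad \frac53\le\gamma\le3 .
\]
The sound speed is $c=\theta\rho^\theta$. The characteristic speeds are $\lambda_1=u-c$ and $\lambda_2=u+c$, and the Riemann invariants are $z=u-\rho^\theta$ and $w=u+\rho^\theta$. The nozzle is divergent and joins two straight pipes:
\[
a\in C^\infty(\mBR),\qquad a>0,\qquad a'\ge0,\qquad a'\ \text{has compact support}.
\]
Its {\it area ratio} is $R:=\sup a/\inf a$.

Smooth steady solutions of \eqref{Euler} satisfy
\begin{equation}\label{steady}
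(am)'=0,\qquad (aP)'=a'p .
\end{equation}
Along them the Bernoulli function $u^2+\theta\rho^{2\theta}$ is constant, and $u'=-ku/(1-\mM^2)$, where $\mM=u/c$ is the Mach number.

\begin{defn}
A steady transonic shock solution is a function $\bU$ equal to $\bU_-$ for $x<x_0$ and to $\bU_+$ for $x>x_0$. Here $\bU_\pm$ are smooth solutions of \eqref{steady} with $\bar u_->\bar c_-$, $0<\bar u_+<\bar c_+$ and $f(\bU_-(x_0))=f(\bU_+(x_0))$.
\end{defn}

Since $a'\ge0$, $\bU_-$ extends to a supersonic solution on $\mBR$. We also continue $\bU_+$ to the left of $x_0$ for as long as it is subsonic. The strength of the shock is measured by
\[
\mM_0:=\frac{\bar u_+}{\bar c_+}(x_0)\in(0,1).
\]
Weak shocks have $\mM_0$ near $1$, and strong shocks have $\mM_0$ near $0$.

These flows are classical \cite{CF,EGM,LiuARMA}. Liu \cite{LiuTP} showed that, for weak shocks in slowly varying ducts, they are stable under perturbations of small total variation when $a'(x_0)>0$ and unstable when $a'(x_0)<0$. Xin and Yin \cite{XinYin} treated piecewise smooth perturbations of weak shocks. Rauch, Xie and Xin \cite{RXX} removed the conditions on the strength and on the slope, for small piecewise $H^{17}$ perturbations in a finite nozzle. Ohnawa and Suzuki \cite{OS} lowered the regularity to $H^2$ and included a sonic throat. Time-periodic shocks are studied in \cite{QWYZ}. In all these works the perturbation is small in a norm that controls its variation. For large data, compensated compactness yields global solutions \cite{Tsuge,CHY,CS}, but it does not identify their limit as $t\to\infty$. We show that this limit is the steady shock.

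We use the entropy solutions produced by that theory. Let $\ell=(3-\gamma)/(2\gamma-2)\in[0,1]$, and let $\av{\cdot}$ be the average over $\xi\in[-1,1]$ with weight $(1-\xi^2)^\ell$. A {\it generator} $\psi\in C^2(\mBR)$ defines the entropy pair
\[
\eta_\psi=\rho\,\av{\psi(u+\rho^\theta\xi)},\qquad
q_\psi=\rho\,\av{(u+\theta\rho^\theta\xi)\,\psi(u+\rho^\theta\xi)}.
\]
The set $\mK_N:=\{\rho\ge0,\ |u|+\rho^\theta\le N\}$ is compact in the $(\rho,m)$ plane, where the vacuum is a single point.

\begin{defn}\label{defsol}
A bounded entropy solution with data $U_0$ is a measurable function on $(0,\infty)\times\mBR$, with values in some $\mK_N$, such that for every convex $\psi$
\[
\partial_t\eta_\psi(U)+\partial_xq_\psi(U)+k\,uU\cdot\nabla\eta_\psi(U)\le0
\]
in the sense of distributions on $[0,\infty)\times\mBR$, with initial value $\eta_\psi(U_0)$.
\end{defn}

Affine generators give \eqref{Euler}. We always use the representative that is weakly continuous in $t$. The data satisfy, for some $s_0\in\mBR$,
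\begin{equation}\label{data}
U_0-\bU\in L^2(\mBR),\qquad U_0=\bU_-\quad\text{for }x<s_0 .
\end{equation}
Put $\omega(x):=(1+x^2)^{-1}$. We say that $U$ {\it converges to} $\bU$ if there is a Lipschitz function $s(t)$ such that $U=\bU_-$ for $x<s(t)$, and
\[
s(t)\to x_0,\qquad \int_\mBR\omega\,|U(t,x)-\bU(x)|^2\,dx\to0\qquad\text{as }t\to\infty .
\]
The first theorem places no restriction on the size of the data.

\begin{thm}\label{global}
There is a function $R_*:(0,1)\to(1,\infty]$, depending only on $\gamma$, with
\[
R_*(\mM_0)\to\infty\qquad\text{as }\mM_0\to0,
\]
and with the following property. Let $\bU$ be a steady transonic shock solution with $a'(x_0)>0$ and $R<R_*(\mM_0)$. Then every bounded entropy solution whose data satisfy \eqref{data} converges to $\bU$.
\end{thm}

The second places no restriction on $R$ or $\mM_0$.

\begin{thm}\label{local}
Let $\bU$ be a steady transonic shock solution with $a'(x_0)>0$, and let $N>0$. Consider entropy solutions with values in $\mK_N$ whose data satisfy \eqref{data}.

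{\rm(a)} There are $\delta,C>0$ such that, if
\[
E_0:=|s_0-x_0|^2+\int_{s_0}^\infty|U_0-\bU_+|^2dx<\delta,
\]
then $U$ converges to $\bU$ and
\begin{multline*}
\sup_{t\ge0}\Big(|s-x_0|^2+\int_{s(t)}^\infty|U-\bU_+|^2dx\Big)\\
+\int_0^\infty\Big(|s'|^2+|s-x_0|^2+\int_{s(t)}^\infty\omega|U-\bU_+|^2dx\Big)dt\le CE_0 .
\end{multline*}

{\rm(b)} For every $s_0<x_0$ there is $\delta'>0$ such that $U$ converges to $\bU$ whenever $\|U_0-\bU\|_{L^2}<\delta'$.
\end{thm}

\begin{rmk}
In both theorems the perturbation may have large amplitude, infinite variation and vacuum regions, and any number of new shocks may form. Uniqueness of the solution is not needed.
\end{rmk}

\begin{rmk}
We work in the infinite duct of \cite{LiuARMA,LiuTP}. Waves leave through the downstream pipe, and no rate of convergence is claimed. Thus the theorems do not contain the exponential decay proved in \cite{RXX} for a finite nozzle with prescribed exit pressure. We do not know whether Theorem \ref{global} holds with $R_*\equiv\infty$.
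\end{rmk}

\begin{rmk}
The condition $\gamma\ge5/3$ enters only through Lemma \ref{Liouville}. For $1<\gamma<5/3$, Theorems \ref{global} and \ref{local}(a) hold, with the same proofs, for solutions that have strong one-sided traces on Lipschitz curves. Solutions in $BV_{loc}$ are examples.
\end{rmk}

\begin{rmk}
Uniformly bounded solutions with arbitrary bounded data are constructed in \cite{Tsuge,CHY} under a bound on $\int|k|\,dx$. In a divergent nozzle the a priori estimate behind the construction needs no such bound. Let $Z=Z_0a^{-\theta}$ with $Z_0>0$, and let $W_0\ge2\sup Z$. The region $\{z\ge-Z,\ w\le W_0-Z\}$ is invariant, because
\[
(\partial_t+\lambda_1\partial_x)(z+Z)=k\theta\big((\rho^\theta-Z)^2+\theta Z\rho^\theta\big)\ge0\quad\text{on }z=-Z,
\]
while $(\partial_t+\lambda_2\partial_x)(w+Z)=\lambda_2Z'-kcu\le0$ on the other side. It remains invariant when a viscosity acts on $(\rho,m+Z\rho)$, so the method of \cite{CHY} can be used. Existence plays no role below, and we omit the details.
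\end{rmk}

\begin{rmk}
Relative entropy with a shifted shock is due to Leger and Vasseur \cite{LV}, building on DiPerna \cite{DiPerna}. Krupa \cite{Krupa} extended it to balance laws. These works assume strong traces and do not give convergence as $t\to\infty$. The quadratic energy in \S\ref{seclinear} is that of \cite{RXX}. Odd generators were used to produce positive fluxes in \cite{LPT,CP}, and Lemma \ref{interaction} is Varadhan's interaction identity, see \cite{GP}. Blow-up proofs of traces go back to Vasseur \cite{Vasseur}. Golding \cite{Golding} obtained traces, and used De Giorgi's iteration, for $\gamma=3$. Talamini \cite{Talamini} derived traces for strictly hyperbolic genuinely nonlinear $2\times2$ systems from a half-plane Liouville theorem; see also \cite{AMT}. Strict hyperbolicity fails at vacuum, so we prove the statement of this type that we need.
\end{rmk}

Section 2 shows that the solution has a leading front, which is a shock, and reduces the theorems to an estimate behind that front. Section 3 constructs the entropies that give this estimate.

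\section{Transformation of the Problem}

Let $U$ be an entropy solution with values in $\mK_N$ and data \eqref{data}. The symbols $\lesssim$, $\gtrsim$, $\approx$ denote inequalities up to positive constants, which in this section may depend on $N$ and $\bU$.

\subsection{Relative Entropies}
Put
\[
\chi_v=c_\ell\big((w-v)(v-z)\big)_+^\ell,\qquad b_v=\theta v+(1-\theta)u,
\]
with $c_\ell$ chosen so that $\int\chi_v\,dv=\rho$. Then
\begin{equation}\label{kernel}
\eta_\psi=\int\chi_v\psi\,dv,\qquad q_\psi=\int b_v\chi_v\psi\,dv=u\eta_\psi+p\,\av{\psi'}_+ .
\end{equation}
Here $\av{\cdot}_+$ is the average with weight $(1-\xi^2)^{\ell+1}$, and generators inside averages are evaluated at $u+\rho^\theta\xi$. We use two facts from \cite{LPT,LPS}.

First, the left side of the inequality in Definition \ref{defsol} equals $-\int\psi''(v)\,\mu(dv)$ for every $\psi$, where $\mu\ge0$ is a locally finite measure in $(t,x,v)$ supported in $|v|\le N$. We write $\mu(G)$ for $\mu(G\times\mBR)$. Second, a sequence of functions with values in $\mK_N$, for which each $\partial_t\eta_\psi+\partial_xq_\psi$ is locally bounded in measures, has an a.e. convergent subsequence.

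For a state $V$ with $\rho_V>0$ set
\begin{align*}
\eta(U|V)&=\eta(U)-\eta(V)-\nabla\eta(V)\cdot(U-V),\\
q(U|V)&=q(U)-q(V)-\nabla\eta(V)\cdot(f(U)-f(V)).
\end{align*}
Let $r_i=(1,\lambda_i)$ and $U-V=\alpha_1r_1+\alpha_2r_2$. The quadratic parts of these functions are
\begin{equation}\label{Hess}
\eta^{(2)}=\frac{c^2}{\rho}\big(A_1\alpha_1^2+A_2\alpha_2^2\big),\qquad
q^{(2)}=\frac{c^2}{\rho}\big(\lambda_1A_1\alpha_1^2+\lambda_2A_2\alpha_2^2\big),
\end{equation}
where $A_1=\av{(1-\xi)\psi''}$, $A_2=\av{(1+\xi)\psi''}$, and all coefficients are taken at $V$. Indeed, as a function of $\tau=1/\rho$ and $u$, $g=\eta/\rho$ satisfies $g_{uu}=\av{\psi''}$, $g_{\tau u}=-\rho c\av{\xi\psi''}$ and $g_{\tau\tau}=\rho^2c^2g_{uu}$.

The generator $v^2/2$ gives the relative energy and its flux,
\[
E=\tfrac12\rho(u-u_V)^2+\Pi,\qquad Q=uE+(u-u_V)(p-p_V),
\]
where $(\gamma-1)\Pi=p-p_V-c_V^2(\rho-\rho_V)$. On $\mK_N$ we have $E\approx|U-V|^2$, and every relative entropy and flux is $O(E)$.

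Now let $V(x)$ be a smooth steady solution, and let $\psi$ depend on $x$ as well as $v$. For $\eta=\eta_\psi(U|V(x))$ and $q=q_\psi(U|V(x))$,
\begin{equation}\label{balance}
\partial_t(a\eta)+\partial_x(aq)=\Sigma(x,U)-a\int\psi_{vv}\,\mu(dv),\qquad
\Sigma:=\partial_x(aq)\big|_U-a'uU\cdot\nabla\eta .
\end{equation}
For an arbitrary smooth $U$ the left side equals $\Sigma+a\nabla\eta\cdot(U_t+f(U)_x+kuU)$. Insert $U=V+\tau Y$, where $Y$ solves the linearized system, and expand in $\tau$. It follows that $\Sigma$ vanishes to second order at $U=V$, and that its quadratic part is given by
\begin{equation}\label{Sigma2}
\Sigma^{(2)}(x,Y)=\partial_t\big(a\eta^{(2)}(Y)\big)+\partial_x\big(aq^{(2)}(Y)\big).
\end{equation}
For the energy, a direct computation gives
\begin{equation}\label{SigmaE}
\Sigma_E=-a\big[u_V'\,\rho(u-u_V)^2+(\gamma-1)(u_V'+ku_V)\Pi\big].
\end{equation}

\subsection{An Interaction Estimate}

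\begin{lem}\label{interaction}
For $i=1,2$, let $\eta_i,q_i$ be bounded functions with compact support in $\mBR^2$, such that $\nu_i=\partial_t\eta_i+\partial_xq_i$ is a finite measure. Put $m_i=\operatorname{ess\,sup}_t\|\eta_i(t)\|_{L^1}$. Then
\[
\Big|\iint(\eta_1q_2-\eta_2q_1)\,dx\,dt\Big|\le m_1\|\nu_2\|+m_2\|\nu_1\| .
\]
\end{lem}

\begin{pf}
By mollification we may assume that the functions are smooth. The derivative of $\iint_{y<x}\eta_1(t,y)\eta_2(t,x)\,dy\,dx$ is
\[
\int(\eta_1q_2-\eta_2q_1)\,dx+\iint_{y<x}\big(\nu_1(y)\eta_2(x)+\eta_1(y)\nu_2(x)\big)\,dy\,dx .
\]
Integrate in $t$.
\end{pf}

We use two such determinants. The linear pair
\begin{equation}\label{linpair}
\big(\rho(u-u_V),\ P-P_V-u_V(m-m_V)\big)
\end{equation}
and the pair $(E,Q)$ give
\[
D_0=(p-p_V)\big(\tfrac12\rho(u-u_V)^2-\Pi\big)=O(|U-V|^3).
\]
Let $D_1$ be the sum of the determinant for the generators $(v-w_V)_+^4$, $(v-w_V)_+^5$ and that for the generators $(z_V-v)_+^4$, $-(z_V-v)_+^5$. The four pairs vanish to second order at $V$. By \eqref{kernel},
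\[
D_1=\frac\theta2\iint\chi_v\chi_{v'}(v-v')^2\big[(v-w_V)_+^4(v'-w_V)_+^4+(z_V-v)_+^4(z_V-v')_+^4\big]dv\,dv' .
\]
Let $T_V$ be the triangle $\{w\le w_V,\ z\ge z_V\}$, including the vacuum. Then $D_1\ge0$, and $D_1>0$ outside $T_V$.

\begin{lem}\label{triangle}
On $T_V\setminus\{V\}$ we have $D_0>0$ and $Q\ge\lambda_1(V)E$.
\end{lem}

\begin{pf}
By scaling and Galilean invariance take $V=(1,0)$, so that $c_V=\theta$. Both claims are clear at the vacuum. Otherwise put $y=1-\rho^\theta$ and $t=-\log\rho$, so that $|u|\le y\le\theta t$. Since $d(\Pi/\rho)/d(1/\rho)=p_V-p$,
\[
\frac{d}{dy}\frac\Pi\rho=\frac{2\theta}{\gamma}e^{t/2}\sinh\frac{\gamma t}2\ge\theta te^{t/2},
\qquad\text{so}\qquad
\frac\Pi\rho\ge\frac{y^2}2+\frac{y^3}{6\theta}+\frac{y^4}{32\theta^2}.
\]
As $p<p_V$, this gives $D_0>0$.

Next, $Q=\rho u(u^2/2-\theta g)$, where $g=(1-\rho^{2\theta})/2\in[y/2,y]$. We show that $|Q|\le\theta E$. If $u^2/2\le\theta g$, then $|Q|\le\theta\rho|u|y\le\theta E$. Otherwise, with $X=|u|/\theta$,
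\[
\frac{\theta E-|Q|}{\rho\theta^3}\ge X^2+\frac{X^3}6+\frac{X^4}{32}-\frac{X^3}2+\frac{X^2}2
=X^2\Big(\frac32-\frac X3+\frac{X^2}{32}\Big)\ge0 .
\]
\end{pf}

\subsection{The Leading Front}
In this subsection $E$ and $Q$ are relative to $\bU_-(x)$. Choose $L$ with $|Q|\le LE$ on $\mK_N$. By \eqref{balance} and Gronwall's inequality, disturbances of $\bU_-$ travel with speed at most $L$. Call a Lipschitz function $g$ {\it admissible} if
\[
g(0)=s_0,\qquad -L\le g'\le\lambda_1(\bU_-(g)),\qquad U=\bU_-\ \text{ a.e. in }\{x<g(t)\}.
\]
The line $s_0-Lt$ is admissible, and the class is closed under maxima and locally uniform limits. So it has a largest element $s(t)$, the {\it leading front}. Put
\[
\Omega=\{t\ge0,\ x>s(t)\},\qquad\Omega_T=\Omega\cap\{t\le T\}.
\]
A perturbation that is small in $L^2$ cannot hold the front back.

\begin{lem}\label{advance}
For every $d\in(0,1)$ there is $\delta>0$ with the following property. Suppose that $x_1\le s(t_1)$, $-L\le\s\le\lambda_1(\bU_-(x_1))-d$, $0<r\le\delta$, and
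\[
\iint_GE\,dx\,dt\le\delta r^2,\qquad G=\{t_1<t<t_1+r,\ x<x_1+\s(t-t_1)\}.
\]
Then $s(t_1+r)\ge x_1+(\s-d)r$.
\end{lem}

\begin{pf}
Translate and rescale so that $t_1=x_1=0$ and $r=1$. Then $E=0$ for $x<-Lt$. In the rest of $G$ we have $\s\le\lambda_1(\bU_-)-d/2$, if $\delta$ is small.

Call a point of $G$ {\it bad} if $Q<\s E$ there. By Lemma \ref{triangle} and \eqref{Hess}, the state at a bad point stays a fixed distance from the triangle $T_{\bU_-}$. So $E\gtrsim1$ and $D_1\gtrsim1$ at bad points. Let
\[
G_n=\{0<t<1,\ x<\s t-d(1-2^{-n})\},
\]
and let $X_n$ be the measure of the bad part of $G_n$. Then $X_0\lesssim\delta$.

Let $\varphi_n$ be a nonincreasing function of $x-\s t$, equal to $1$ on $G_{n+1}$ and to $0$ to the right of $G_n$, with $|\varphi_n'|\lesssim2^n$. The product $\varphi_n'(Q-\s E)$ is positive only at bad points. Hence \eqref{balance} and Gronwall's inequality give
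\[
\sup_t\int_{G_{n+1}\cap\{t\}}E\,dx+\mu(G_{n+1})\lesssim2^nX_n .
\]
Multiply the four pairs defining $D_1$ by $\varphi_{n+1}\mathbf 1_{0<t<1}$. They then have $m_i\lesssim2^nX_n$ and $\|\nu_i\|\lesssim4^nX_n$. Lemma \ref{interaction} yields
\[
X_{n+2}\lesssim8^nX_n^2 .
\]
For small $\delta$ it follows that $4^nX_{2n}\to0$. So $E=0$ on $\bigcap G_n$.

Continue the segment $x=\s t-d$ beyond $t=1$ with slope $-L$. It starts to the left of $s$, and its maximum with $s$ is admissible. The claim follows from the maximality of $s$.
\end{pf}

The next lemma will identify the blow-up limits behind the front.

\begin{lem}\label{Liouville}
Let $V$ take values in some $\mK_N$ and satisfy $\partial_t\eta_\psi(V)+\partial_xq_\psi(V)=0$ in the half plane $x>0$, for every $\psi$. Suppose that the weak trace of each $q_\psi(V)$ on $x=0$ is independent of $t$, and that the trace $j$ of the mass flux is positive. Then $V$ is constant.
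\end{lem}

\begin{pf}
If $\gamma=3$, then $\partial_t\chi_v+v\partial_x\chi_v=0$ with boundary values independent of $t$. So $\chi_v$ is constant for a.e. $v$, and we are done.

Let $\gamma<3$, so that $0<\ell\le1$ and $\chi_v$ is continuous. Let $\bar w$ be the essential supremum of $w$ on $\{\rho>0\}$, and put $y=\bar w-z$. For $r>0$ write $\chi^r,b^r$ for $\chi_v,b_v$ at $v=\bar w-r$. Each pair $(\chi^r,b^r\chi^r)$ is conserved and has a constant trace $J_r$. So there is a Lipschitz function $\phi_r$ with
\[
\partial_x\phi_r=\chi^r,\qquad\partial_t\phi_r=-b^r\chi^r,\qquad\phi_r(t,0)=-J_rt .
\]
Choose $r_n\to0$ with $\chi^{r_n}\not\equiv0$.

Step 1. Level curves. We have $|\partial_t\phi_{r_n}|\lesssim\partial_x\phi_{r_n}$. By the coarea formula, for a.e. $h$ in the range of $\phi_{r_n}$ the set $\{\phi_{r_n}=h\}$ is a Lipschitz graph $x=g(t)$ over $\{t:-J_{r_n}t\le h\}$. Moreover, at a.e. point of this graph $\chi^{r_n}>0$, $g'=b^{r_n}$, and the chain rule applies to any prescribed countable family of potentials. Call these graphs $n$-curves. On them $\bar w-r_n<w\le\bar w$. Therefore, uniformly as $n\to\infty$,
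\begin{equation}\label{curves}
\begin{aligned}
g'&=\bar w-\tfrac12(1-\theta)y+o(1),\\
\frac d{dt}\phi_r(t,g(t))&=\theta(r-r_n)\chi^r=\theta c_\ell\,r^{\ell+1}(y-r)_+^\ell+o(1).
\end{aligned}
\end{equation}
Since $b^{r_n}-u\ge-\theta r_n$ on an $n$-curve, for large $n$ we also have
\[
\frac d{dt}\int_0^{g(t)}\rho\,dx=j+\rho(b^{r_n}-u)\ge\frac j2 .
\]
So no $n$-curve extends to $t=-\infty$, and hence $J_{r_n}>0$. For a.e. $t_0$ an $n$-curve issues from $(t_0,0)$. It is defined for all $t\ge t_0$ and satisfies $t-t_0\lesssim g(t)$.

Step 2. The curves become dense. For $\ep>0$ there is a continuous function $\kappa\ge0$, with compact support in $(0,\infty)$, such that
\[
\Big|\int\kappa(r)(y-r)_+^\ell\,dr-y\Big|\le\ep\qquad\text{for }0\le y\le2N .
\]
For $\ell<1$, truncate a multiple of $r^{-\ell}$. For $\ell=1$, approximate the Dirac mass at $0$. This is where $\gamma\ge5/3$ is used. Put
\[
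\Phi=x-\bar wt+\frac{1-\theta}{2\theta c_\ell}\int\kappa(r)\,r^{-\ell-1}\phi_r\,dr .
\]
Then $\Phi$ is Lipschitz and $\partial_x\Phi\ge1$. By \eqref{curves}, $|d\Phi/dt|\le\ep$ along all $n$-curves once $n$ is large.

Fix $(t_1,x_1)$ with $x_1>0$. Choose $n$-curves $g_n^\pm$ with $g_n^-(t_1)\le x_1\le g_n^+(t_1)$ whose starting times differ by at most $r_n$. If $\phi_{r_n}(t_1,x_1)=\phi_{r_n}(t_1,0)$, use the point $(t_1,0)$ as $g_n^-$. By Step 1 the starting times are bounded. Comparing the values of $\Phi$ on the two curves gives
\[
g_n^+(t_1)-g_n^-(t_1)\le C_\ep r_n+C\ep,
\]
with $C$ independent of $\ep$. Hence $g_n^+(t_1)\to x_1$.

Step 3. We have $w=\bar w$ wherever $\rho>0$. Let $(t_1,x_1)$ be a point with $\rho>0$ at which every $\phi_r$, $r$ rational, is differentiable with the stated gradient. Average \eqref{curves} along $g_n^+$ over $[t_1,t]$. Let $n\to\infty$ and then $t\downarrow t_1$, along subsequences. We obtain a probability measure $\nu$ on $[0,2N]$ such that, for all rational $r$,
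\[
\Big(\bar w-\frac{1-\theta}2\int y\,d\nu-b^r\Big)\chi^r\Big|_{(t_1,x_1)}=\theta c_\ell\,r^{\ell+1}\int(y-r)_+^\ell\,d\nu .
\]
Suppose that $w(t_1,x_1)<\bar w$. Then the left side vanishes for small $r$, so $\nu=\delta_0$. It follows that $(\bar w-b^r)\chi^r=0$ at the point for all rational $r$. This is false when $z<\bar w-r<w$.

Step 4. Conclusion. Now $y=2\rho^\theta$, with $y=0$ at the vacuum, and $\chi^r=c_\ell r^\ell(y-r)_+^\ell$. So $(y-r)_+^\ell$ is conserved and has a constant trace. If $\ell<1$, integrate against $(r-h)_+^{-\ell}dr$. In all cases we find that $(y-h)_+$ is conserved for every $h>0$, with constant trace and with flux
\[
\int_h^{\max(y,h)}\Big(\bar w-\frac{1+\theta}2\,y'\Big)dy' .
\]
Differentiate in $h$. The function $\mathbf 1_{y>h}$ is transported with the constant speed $\bar w-(1+\theta)h/2$, and its boundary values do not depend on $t$. So it is constant for a.e. $h$.
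\end{pf}

For $\s\le\lambda_1(\bU_-(x))$, let $S=S(x,\s)$ be the state joined to $\bU_-(x)$ by a $1$-shock of speed $\s$. At the endpoint, $S=\bU_-$. Dropping the bars on the upstream state, $S$ is determined by
\begin{equation}\label{RH}
j:=\rho_-(u_--\s)=\rho(u-\s),\qquad p-p_-=j(u_--u),\qquad \rho\ge\rho_- .
\end{equation}
It is smooth up to the endpoint. Its density decreases with $\s$, its velocity increases, and $0<u-\s\le c$. We write $S_0=S(x,0)=(\rho_0,\bar m)$ for the state behind a standing shock at $x$.

\begin{prop}\label{front}
For a.e. $t$, $U$ has the trace $S(s(t),s'(t))$ on the right of the front. That is, the blow-ups $U(t+r\,\cdot,\,s(t)+r\,\cdot)$ converge to this state in $L^1_{loc}$ of the half plane to the right of the tangent line.
\end{prop}

\begin{pf}
Each field $(\eta_\psi,q_\psi)(U)$ is bounded and its divergence is a measure. So it has a bounded weak normal trace on $\partial\Omega$ \cite{ChenFrid}. Almost every $t$ has three properties: $\s=s'(t)$ exists; $t$ is a Lebesgue point of these traces for a countable dense set of $\psi$; and $\mu(\Omega\cap B_r)=o(r)$ for the discs $B_r$ centered at $(t,s(t))$.

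For such $t$, every sequence of blow-ups has an a.e. convergent subsequence. In the frame moving with speed $\s$, the limit satisfies the hypotheses of Lemma \ref{Liouville}. Indeed, its mass and momentum fluxes through the front are those of $\bU_-$, and $j\ge\rho_-c_->0$. So the limit is a constant state that satisfies the Rankine--Hugoniot relations. It is therefore $S(s(t),\s)$ or $\bU_-(s(t))$.

Suppose that it is $\bU_-(s(t))$ and that $\s<\lambda_1(\bU_-(s(t)))$. Apply Lemma \ref{advance} at $(t,s(t))$, with $d$ small and with slope $\s+2d$. It gives $s(t+r)\ge s(t)+(\s+d)r$ along the subsequence, which contradicts $s'(t)=\s$. So every subsequence has the limit $S(s(t),\s)$.
\end{pf}

\subsection{The Entropy Balance Behind the Front}
From now on $E$, $Q$, $\eta$, $q$ are relative to $\bU_+(x)$ unless other arguments are shown. Suppose that $\psi_{vv}\approx1$ for $|v|\le N$, and that $s(t)$ stays in the domain of $\bU_+$ for $t\le T$. Integrate \eqref{balance} over $\Omega_T$, cutting off at infinity along lines of large negative slope. By Proposition \ref{front},
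\begin{equation}\label{integrated}
\int_{s(T)}^\infty a\eta\,dx+\int_{\Omega_T}a\psi_{vv}\,d\mu\le\int_{s_0}^\infty a\eta\big|_{t=0}\,dx+\iint_{\Omega_T}\Sigma\,dx\,dt+\int_0^T(aF)(s,s')\,dt,
\end{equation}
where
\[
F(x,\s):=q(S|\bU_+)-\s\,\eta(S|\bU_+),\qquad S=S(x,\s).
\]

Differentiating the Rankine--Hugoniot relations gives $(f'(S)-\s)\partial_\s S=S-\bU_-$. Hence
\[
\partial_\s F=\big(\nabla\eta(S)-\nabla\eta(\bU_+)\big)\cdot(S-\bU_-)-\eta(S|\bU_+)=\eta(\bU_-|S)-\eta(\bU_-|\bU_+).
\]
With $G(\s):=\eta(\bU_-|S(x,\s))$, this yields
\begin{equation}\label{Fformula}
F=q(S_0|\bU_+)-\s\,\Gamma(x)-\mD(x,\s),
\end{equation}
where
\[
\Gamma:=\eta(\bU_-|\bU_+)-\eta(\bU_-|S_0),\qquad\mD:=\int_0^\s\big(G(0)-G(\tau)\big)\,d\tau .
\]

The term $\s\Gamma$ produces an exact derivative in time. Along the line $m=\bar m$, the derivative of $\eta(\bU_-|U)$ in $\rho$ is $\eta_{\rho\rho}(\rho-\bar\rho_-)$. On the subsonic part of that line $P$ increases with $\rho$, and $P(S_0)=\bar P_-$. So $\Gamma$, $\bar\rho_+-\rho_0$ and $\bar P_+-\bar P_-$ have the same sign and comparable size. By \eqref{steady},
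\[
a(\bar P_+-\bar P_-)(x)=\int_{x_0}^xa'(\bar p_+-\bar p_-)\,dy .
\]
Since $a'\ge0$ and $a'(x_0)>0$, this has the sign of $x-x_0$. Therefore, wherever $\bU_+$ is uniformly subsonic,
\begin{equation}\label{potential}
\begin{aligned}
|\bar\rho_+-\rho_0|&\approx\min(|x-x_0|,1),\\
\mV(x):=\int_{x_0}^xa\Gamma\,dy&\approx\min(|x-x_0|^2,|x-x_0|).
\end{aligned}
\end{equation}

Define
\begin{multline*}
H(T):=\sup_{t\le T}\Big(|s-x_0|^2+\int_s^\infty E\,dx\Big)+\mu(\Omega_T)\\
+\int_0^T\Big(|s'|^2+|s-x_0|^2+\int_s^\infty\omega E\,dx\Big)dt .
\end{multline*}
It is finite for finite $T$, by Gronwall's inequality.

\begin{lem}\label{reduction}
If $H(\infty)<\infty$, then $U$ converges to $\bU$.
\end{lem}

\begin{pf}
We have $s-x_0\in H^1(0,\infty)$, so $s(t)\to x_0$. The function $e(t)=\int_s^\infty a\omega E\,dx$ is integrable. Use \eqref{balance}, \eqref{SigmaE}, the bound $|\omega'|+k\lesssim\omega$, and
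\begin{equation}\label{tracebound}
|S(s,s')-\bU_+(s)|\lesssim|s'|+|s-x_0| .
\end{equation}
They show that $e'\lesssim e+|s'|^2+|s-x_0|^2$ in the sense of distributions. Hence $e(t)\to0$ off a null set of times. By weak lower semicontinuity the same holds for all times.
\end{pf}

\section{Proof of the Main Theorems}

The relative energy is dissipated at the front, but \eqref{SigmaE} produces it in the subsonic region. For Theorem \ref{global} we offset this production with a second entropy whose flux is positive in every state. For Theorem \ref{local} we use the linearized energy of \cite{RXX}, and control large oscillations by Lemma \ref{interaction}.

Throughout, $\Theta$ is a smooth function with $\Theta=0$ on $(-\infty,0]$, $\Theta''>0$ on $(0,\infty)$ and $\Theta''=1$ on $[1,\infty)$. We also put
\[
\Upsilon(\beta):=\av{\xi e^{\beta\xi}}/\av{e^{\beta\xi}} .
\]
This function is odd, has positive derivative, and tends to $1$ as $\beta\to\infty$.

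\subsection{An Entropy with Positive Flux}
Set
\[
\mN(U|V):=E(U|V)+\rho\big(|u-u_V|^3+|\rho^\theta-\rho_V^\theta|^3\big).
\]

\begin{lem}\label{flux}
Let $U^*=(1,u^*)$ with $0\le u^*<\theta$. There is a smooth generator $\psi^\sharp$, with bounded second derivative, such that
\[
q^\sharp(U|V)\gtrsim\mN(U|V)
\]
for all states $U$ and all $V$ near $U^*$. If $u^*=0$, it can be chosen odd, with positive second derivative for $v>0$.
\end{lem}

\begin{pf}
Step 1. Positivity on the triangle $T=T_{U^*}$. Take
\[
\psi=e^{\beta(v-u^*)}-\kappa e^{-\beta(v-u^*)},\qquad\frac{1-\kappa}{1+\kappa}=\frac{\beta u^*}{1+\theta\beta\Upsilon(\beta)} .
\]
As $\beta\to\infty$ the right side tends to $u^*/\theta<1$, so $\kappa\approx1$. We have $\eta_m=\av{\psi'}$ and $\eta_\rho=\av{\psi+(\theta\rho^\theta\xi-u)\psi'}$. With $Z=\av{e^{\beta\xi}}$, the choice of $\kappa$ gives $\nabla\eta(U^*)=(0,\beta Z(1+\kappa))$. Thus
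\[
q(U|U^*)=q(U)-q(U^*)+\beta Z(1+\kappa)(P^*-P).
\]

On $T$ we have $\chi_v(U)\le\chi_v(U^*)$, so $|q(U)|\lesssim Z$. Along the two edges of $T$, $dP/d\rho=\lambda_i^2$, and $\lambda_i(U^*)\ne0$. At fixed $\rho$, $P$ is convex in $u$. Hence $P^*-P\gtrsim1-\rho\gtrsim|U-U^*|$ on $T$. So $q(U|U^*)>0$ for $U\in T$ with $|U-U^*|\ge C_1/\beta$, where $C_1$ is independent of $\beta$.

If $|U-U^*|\lesssim1/\beta$, then $e^{\pm\beta(u-u^*)}\approx1$ and $\Upsilon(\beta\rho^\theta)\to1$. Therefore $A_2>0>A_1$ at $U$ when $\beta$ is large. Near $U^*$ use $f$ as the coordinate. Then $q$ has gradient $\nabla\eta$, and its Hessian is diagonal with the signs of $\lambda_iA_i>0$. So $q$ is a strictly convex function of $f$ on the region in question, and $q(U|U^*)$ is its first order Taylor remainder.

Fix such a $\beta$. Then $q(\cdot|U^*)$ is positive on $T\setminus\{U^*\}$ and has a positive definite Hessian at $U^*$. Modify $\psi$ outside $[z^*-1,w^*+1]$ so that $\psi''$ is bounded. If $u^*=0$, then $\kappa=1$, and we keep $\psi$ odd with $\psi''>0$ for $v>0$.

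Step 2. Positivity elsewhere. The generators
\[
\psi_1=-\Theta(z^*-v),\qquad\psi_2=\Theta(v-w^*)-\Theta(-v-w^*)
\]
vanish on $[z^*,w^*]$. So their fluxes $q_1,q_2$ equal their fluxes relative to $U^*$.

For $z<v<z^*$ we have $b_v\le\lambda_1(U^*)+(1-\theta)(w-w^*)/2$. Hence $q_1\ge0$ if $w-w^*$ is below a fixed positive number, and $q_1>0$ if in addition $\rho>0$ and $z<z^*$.

The generator $\psi_2$ is odd and nondecreasing. By \eqref{kernel}, $q_2\ge0$ everywhere, and $q_2>0$ if $\rho>0$ and $[z,w]\not\subset[-w^*,w^*]$. Put $n=|u|+\rho^\theta$. Comparison with the generator $v|v|/2$ gives $N_0$ such that $q_2\gtrsim\rho n^3$ for $n\ge N_0$.

In $\mK_{N_0}$, the set of $U\ne U^*$ with $q(U|U^*)\le0$ is compact and disjoint from $T$. Choose $K_1$ so that $q(\cdot|U^*)+K_1q_1>0$ on the part of this set where $w\le w^*$. The set of $U\ne U^*$ in $\mK_{N_0}$ where this sum is nonpositive is then a compact subset of $\{\rho>0,\ w>w^*\}$. For $n\ge N_0$ the sum is at least $q(0|U^*)-C\rho n^3$, and $q(0|U^*)>0$. So, for large $K_2$, the generator
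\[
\psi^\sharp=\psi+K_1\psi_1+K_2\psi_2
\]
satisfies the claim at $V=U^*$. If $u^*=0$, then $q_2>0$ everywhere off $T$, and we take $K_1=0$.

For $V$ near $U^*$, use the continuity of the Hessian when $U$ is close to $U^*$. For other $U$, use $|q^\sharp(U|V)-q^\sharp(U|U^*)|\lesssim|V-U^*|(1+\rho n^2)$.
\end{pf}

\subsection{Global Estimate}
We now prove Theorem \ref{global}. By scaling, assume that $\bar\rho_+(x_0)=a(x_0)=1$. It suffices to prove convergence in the following two cases.
\begin{itemize}
\item[I.] $R\le R_1$ with $R_1$ fixed, and $\mM_0$ is small. Here we take $U^*=(1,0)$.
\item[II.] $\mM_0$ is fixed, and $R-1$ is small. Here we take $U^*=\bU_+(x_0)$.
\end{itemize}
In Steps 1--3, constants depend only on $\gamma$ and on the fixed parameter. In particular they do not depend on $N$.

In both cases Bernoulli's law shows that $\bU_+$ is subsonic on all of $\mBR$ and uniformly close to $U^*$. Moreover $S_0$ is uniformly subsonic, and
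\[
\bar m\approx\bar u_+\approx\mM_0,\qquad\bar P_-\approx\rho_0\approx1,\qquad1-\bar\rho_-/\rho_0\approx1 .
\]
This is clear in Case II. In Case I, the jump relations give $\bar m\bar u_-(x_0)\to p(1)$. Bernoulli's law then gives $\bar u_-(x)/\bar u_-(x_0)\to1$ uniformly. So $\bar\rho_-=O(\mM_0^2)$ and $\bar P_-=p(1)/a+o(1)$.

Step 1. The interior. Use the generator $v^2/2-\ep(x)\psi^\sharp(v)$, with
\[
\ep(x):=\mM_0\Big[\Big(\frac{a(x)}{\inf a}\Big)^K-1+\frac{R-1}\pi\int_{-\infty}^x\omega\,dy\Big].
\]
Its source term is $\Sigma=\Sigma_E-\ep\Sigma^\sharp-a\ep'q^\sharp$. By \eqref{SigmaE}, $|\Sigma_E|\lesssim ak\mM_0E$. The quotient $\Sigma^\sharp/(ak)$ depends only on $U$ and $\bU_+$. It vanishes to second order at $U=\bU_+$, and it is $O(1+\rho n^3)$. So $|\Sigma^\sharp|\lesssim ak\mN$.

We have $\ep+\mM_0\le R\mM_0(a/\inf a)^K$, and $\ep'$ contains the term $Kk\mM_0(a/\inf a)^K$. By Lemma \ref{flux}, we can therefore fix $K\ge1$ so that
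\begin{equation}\label{bulkglobal}
-\Sigma\gtrsim\mM_0(R-1)\,\omega E\qquad\text{for all states }U .
\end{equation}
Note that $0\le\ep\le2\mM_0(R^K-1)$. Thus $\sup\ep\to0$ in both cases, while $\ep/\mM_0$ is bounded in Case I and tends to $0$ in Case II. In particular, we may assume that the second derivative of the generator lies in $[1/2,3/2]$.

Step 2. The energy at the front. The flux at the front is $F=F_E-\ep F^\sharp$. We apply \eqref{Fformula} to $F_E$, so that $\Gamma$, $\mD$, $\mV$ refer to the energy. Along $m=\bar m$ we have $dQ=(u-\bar u_+)\,dP$ and $dP=(c^2-u^2)\,d\rho$. Hence
\begin{equation}\label{mismatch}
-Q(S_0|\bU_+)\gtrsim\mM_0(\rho_0-\bar\rho_+)^2 .
\end{equation}
By \eqref{RH},
\[
G(\tau)=\tfrac12\rho_-(u_--\tau)^2(1-\rho_-/\rho)^2+\Pi(\rho_-|\rho),
\]
where $\rho$ is the density of $S(x,\tau)$. Both $1-\rho_-/\rho$ and $\Pi(\rho_-|\rho)$ decrease with $\tau$. So $G(0)-G(\tau)$ has the sign of $\tau$, and
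\[
|G(0)-G(\tau)|\ge\tfrac12\rho_-(1-\rho_-/\rho_0)^2\,|\tau|\,(2u_--\tau).
\]
Since $\tau<u_-$ and $j=\bar m-\rho_-\s$, integration gives
\begin{equation}\label{Dlower}
\mD\gtrsim(\mM_0+j)\,\s^2\qquad\text{for all }\s\le\lambda_1(\bU_-).
\end{equation}

Step 3. The second entropy at the front. We claim that
\begin{equation}\label{claim}
-\ep F^\sharp\le\tfrac12\big(\mD-Q(S_0|\bU_+)\big).
\end{equation}

First let $|\s|\ge\Lambda\ge1$. By \eqref{RH}, the state $S$ satisfies
\[
p\le p_-+\rho_-(u_--\s)^2\lesssim1+j|\s|,\qquad j\lesssim|\s| .
\]
Together with $|u-\s|\le c$, this gives $|u|+\rho^\theta\lesssim|\s|$. At $S$ we have
\[
q^\sharp-\s\eta^\sharp=j\av{\psi^\sharp}+p\av{(\psi^\sharp)'}_+,\qquad f(S)-\s S=(j,\,ju+p).
\]
The terms of $F^\sharp$ that do not involve $S$ are $O(|\s|)$. So, by \eqref{Dlower},
\[
\ep|F^\sharp|\lesssim\ep\,(|\s|+j\s^2)\lesssim\Big(\frac{\ep}{\mM_0\Lambda}+\ep\Big)\mD .
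\]
This gives \eqref{claim}, with a large fixed $\Lambda$ in Case I and with $\Lambda=1$ in Case II.

Now let $|\s|\le\Lambda$. In Case II,
\[
|F^\sharp|\lesssim|S-\bU_+|^2\lesssim\s^2+(\rho_0-\bar\rho_+)^2 .
\]
Then \eqref{claim} follows from \eqref{mismatch} and \eqref{Dlower}, because $\ep$ is small.

In Case I we show that $F^\sharp\ge0$. By \eqref{RH}, $p+j(u-\s)=\bar P_-+O(\mM_0)$, and $0<j(u-\s)\le\gamma p$. So $\rho\approx1$ and $u-\s=j/\rho=O(\mM_0)$. Thus $S$ lies in a fixed compact set away from the vacuum. Since $\psi^\sharp$ is odd, \eqref{kernel} gives
\[
q^\sharp(S|U^*)-u\,\eta^\sharp(S|U^*)=p\,\av{(\psi^\sharp)'}_+-q^\sharp(U^*)-\eta^\sharp_m(U^*)\big(p-p(1)\big).
\]
The right side is even in $u$. It is strictly increasing for $u>0$, because $(\psi^\sharp)''$ is odd and positive for $v>0$, and the weight decreases with $|\xi|$. At $u=0$ it equals $q^\sharp(S|U^*)$. So it is positive for $S\ne U^*$. Its Hessian at $U^*$ is that of $q^\sharp(\cdot|U^*)$, which is positive definite. These two properties persist on compact sets when $U^*$ is replaced by $\bU_+$ and the factor $u$ by $\s$, because both changes are $O(\mM_0)$. Hence $F^\sharp\ge0$, and \eqref{claim} is proved.

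Step 4. Conclusion. Constants may now depend on all the parameters and on $N$. By \eqref{Fformula}, \eqref{potential} and \eqref{mismatch}--\eqref{claim},
\[
-(aF)(s,s')-\frac d{dt}\mV(s)\gtrsim|s'|^2+\min(|s-x_0|^2,1).
\]
Insert this and \eqref{bulkglobal} into \eqref{integrated}. Then $\mV(s(t))$ is bounded, so $s$ is bounded by \eqref{potential}. The same inequality now gives $H(\infty)<\infty$. Theorem \ref{global} follows from Lemma \ref{reduction}. \hfill$\Box$

\subsection{Linear Estimate}\label{seclinear}
We turn to Theorem \ref{local}. Work on a half line $x\ge x_0-\delta_1$ on which $\bU_+$ is subsonic, and let $\mM(x)$ be its Mach number. Put
\begin{equation}\label{weights}
A_1=(1-\mM)(1+\ep),\qquad A_2=(1+\mM)(1-\ep),\qquad\ep=\ep_0\,a^K\Big(1+\int_{-\infty}^x\omega\,dy\Big).
\end{equation}

\begin{lem}\label{linear}
For $K$ large, the quadratic forms \eqref{Hess} with the weights \eqref{weights} satisfy $-\Sigma^{(2)}(x,Y)\gtrsim\ep_0\,\omega|Y|^2$.
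\end{lem}

\begin{pf}
Write $Y=(\dot\rho,\dot m)$, with coefficients taken at $\bU_+$. If $\ep=0$, then
\[
\eta^{(2)}=\frac{\dot m^2+(c^2-u^2)\dot\rho^2}{2\rho},\qquad q^{(2)}=\dot m\dot B,\qquad\dot B:=u\dot u+\frac{c^2}{\rho}\dot\rho,
\]
where $\dot m=\rho\dot u+u\dot\rho$. The linearized system is
\[
(a\dot\rho)_t+(a\dot m)_x=0,\qquad\dot u_t+\dot B_x=0 .
\]
Multiply these equations by $\dot B$ and by $a\dot m$, and add. By \eqref{Sigma2}, $\Sigma^{(2)}=0$. This is the energy identity of \cite{RXX}.

For general $\ep$ the pair is changed by $-\ep(\tilde\eta,\tilde q)$, where
\[
\tilde q=\frac{c^3}\rho\big((1-\mM)^2\alpha_1^2+(1+\mM)^2\alpha_2^2\big)\gtrsim|Y|^2 .
\]
The pair $(\tilde\eta,\tilde q)$ is conserved by the system with frozen coefficients, so $\partial_t(a\tilde\eta)+\partial_x(a\tilde q)=O(k|Y|^2)$. Hence $\Sigma^{(2)}=-a\ep'\tilde q+O(k\ep|Y|^2)$. Finally, $\ep'=Kk\ep+\ep_0a^K\omega$.
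\end{pf}

We realize these weights by a convex generator, with
\begin{equation}\label{generator}
\psi_{vv}(x,v)=\alpha(x)e^{\beta(x)v}+K_0\,\Theta''(\bar z_+(x)-v).
\end{equation}
The second term does not contribute to $A_1,A_2$ at $\bU_+$. So $\beta$ is determined by $\Upsilon(\beta\bar\rho_+^\theta)=(A_2-A_1)/(A_2+A_1)$, and then $\alpha>0$ is determined by $A_1+A_2$. Both are smooth functions of $\bU_+$ and $\ep$, so their derivatives are $O(\omega)$. Lemma \ref{linear} and Taylor's formula give, on $\mK_N$,
\begin{equation}\label{bulklocal}
\Sigma\le-C^{-1}\ep_0\,\omega E+C\omega|U-\bU_+|^3 .
\end{equation}

The next lemma shows that this entropy is dissipated at the front, however far the trace is from $\bU_+$.

\begin{lem}\label{frontlocal}
One can choose $K_0$, then $\ep_0$, then $\delta_1$, so that
\[
\mD-q(S_0|\bU_+)\gtrsim\s^2+|x-x_0|^2
\]
for $|x-x_0|\le\delta_1$ and $-L\le\s\le\lambda_1(\bU_-(x))$.
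\end{lem}

\begin{pf}
First take $x=x_0$ and $\ep_0=0$. Then $S_0=\bU_+$ and $\beta>0$. We have $G'(\tau)=\nabla^2\eta(S)(S-\bU_-,\partial_\tau S)$. Let $M=(u-\tau)/c$ at $S=S(x_0,\tau)$. Then
\[
S-\bU_-=(\rho-\rho_-)(1,\tau)=\tfrac12(\rho-\rho_-)\big((1+M)r_1+(1-M)r_2\big).
\]
Using $(f'(S)-\tau)\partial_\tau S=S-\bU_-$ and \eqref{Hess} at $S$, we get
\[
G'(\tau)=\frac{c(\rho-\rho_-)^2}{2\rho}\Big[A_2\frac{(1-M)^2}{1+M}-A_1\frac{(1+M)^2}{1-M}\Big].
\]
So $G'<0$ whenever $A_2/A_1<\big((1+M)/(1-M)\big)^3$.

Consider the contribution of the exponential term in \eqref{generator}. For it, $A_2/A_1=(1+\Upsilon)/(1-\Upsilon)$ with $\Upsilon=\Upsilon(\beta\rho^\theta)$. This ratio decreases with $\tau$, and at $\tau=0$ it equals $(1+\mM_0)/(1-\mM_0)$. On the other hand, \eqref{RH} gives
\[
M^2=\frac{1-X^{-\gamma}}{\gamma(X-1)},\qquad X=\frac\rho{\rho_-} .
\]
So $M$ increases with $\tau$, and $M=\mM_0$ at $\tau=0$. Hence this contribution to $G'$ is negative on $[0,\lambda_1(\bU_-))$. By continuity it is also negative on some interval $[-\s_1,0]$.

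The second term of \eqref{generator} contributes $K_0G_1(\tau)$ to $G$. The invariant $z(S)$ increases with $\tau$, up to its value at $\bU_-$. So $G_1=0$ for $\tau\ge0$. For $\tau<0$ we have $G_1>0$, since this entropy is convex and its Hessian at $S$ is positive definite. Taking $K_0$ large, we obtain $\mD>0$ for $\s\ne0$ in $[-L,\lambda_1(\bU_-)]$, and $\partial_\s^2\mD>0$ at $\s=0$. The function $\mD$ depends smoothly on $x$ and $\ep_0$, and it always vanishes to second order at $\s=0$. So $\mD\gtrsim\s^2$ for small $\ep_0$ and $|x-x_0|$.

Fix such an $\ep_0>0$. With $\zeta=\rho_0-\bar\rho_+$,
\[
S_0-\bU_+=(\zeta,0)=\tfrac12\zeta\big((1+\mM)r_1+(1-\mM)r_2\big).
\]
By \eqref{Hess} and \eqref{weights},
\[
q(S_0|\bU_+)=-\frac{\ep\,\bar c_+^3(1-\mM^2)^2}{2\bar\rho_+}\,\zeta^2+O(|\zeta|^3).
\]
Now use \eqref{potential} and take $\delta_1$ small.
\end{pf}

\subsection{Uniform A Priori Estimates}
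Insert \eqref{Fformula}, \eqref{bulklocal} and Lemma \ref{frontlocal} into \eqref{integrated}. If $|s-x_0|\le\delta_1$ on $[0,T]$, we obtain
\begin{equation}\label{Hineq}
H(T)\le C_0E_0+C_0\iint_{\Omega_T}\omega|U-\bU_+|^3dx\,dt .
\end{equation}
The amplitude of $U-\bU_+$ is not small, so the last term cannot be absorbed directly.

\begin{prop}\label{cubic}
Fix $h\in(0,1]$. For every $\kappa>0$ there is $C_\kappa$ with the following property. If $|s-x_0|\le\delta_1$ on $[0,T+h]$ and $H(T+h)\le1$, then
\[
\iint_{\Omega_T}\omega|U-\bU_+|^3dx\,dt\le\kappa H(T+h)+C_\kappa H(T+h)^{3/2}.
\]
\end{prop}

\begin{pf}
Step 1. A pointwise inequality. For each $\kappa>0$ there are $K_1,K_2$ such that
\begin{equation}\label{pointwise}
|U-V|^3\le\kappa E(U|V)+K_1D_0+K_2D_1
\end{equation}
for $U\in\mK_N$ and $V$ in the range of $\bU_+$. Indeed, by Lemma \ref{triangle} and compactness, we can choose $K_1$ so that $|U-V|^3<\kappa E+K_1D_0$ on $T_V\setminus\{V\}$. Since $D_0=O(|U-V|^3)$, this inequality also holds for all $U\ne V$ near $V$. So the pairs $U\ne V$ for which it fails form a compact set on which $D_1>0$. Choose $K_2$ accordingly.

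Step 2. Local estimates. Cover the plane by a lattice of overlapping squares $B$ of side $h$. Take translates $\varphi_B\in C_c^\infty(B)$ of one nonnegative function, with $\sum\varphi_B^2=1$. For $B$ meeting $\Omega_T$, put
\begin{multline*}
Z_B:=\iint_{B\cap\Omega}E\,dx\,dt+\mu(B\cap\Omega)+\int_{B\cap\Omega\cap\{t=0\}}E\,dx\\
+\int_{\{t:\,(t,s(t))\in B\}}\big(|s'|^2+|s-x_0|^2\big)dt .
\end{multline*}
Multiply the pairs defining $D_0$ and $D_1$, with $V=\bU_+(x)$, by $\varphi_B\mathbf 1_\Omega$. We estimate them by \eqref{balance}, Proposition \ref{front} and \eqref{tracebound}.

The pairs that are $O(E)$ have $\|\nu_i\|\lesssim Z_B$. Applied to the energy, which is nonnegative, this gives $\sup_t\int_s^\infty\varphi_BE\,dx\lesssim Z_B$. So all these pairs have $m_i\lesssim Z_B$.

The linear pair \eqref{linpair} has no dissipation, and its source is $O(|U-\bU_+|)$. By the Cauchy--Schwarz inequality it has $m_i+\|\nu_i\|\lesssim Z_B^{1/2}$. Lemma \ref{interaction} and \eqref{pointwise} now give
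\[
\iint_\Omega\varphi_B^2|U-\bU_+|^3dx\,dt\le\kappa Z_B+C_\kappa\big(Z_B^{3/2}+Z_B^2\big).
\]

Step 3. Summation. Let $\omega_B=\sup_B\omega$. Then $Z_B\lesssim H(T+h)$ and $\sum_B\omega_BZ_B\lesssim H(T+h)$. Multiply the last estimate by $\omega_B$, sum over $B$, and rename $\kappa$.
\end{pf}

We now prove Theorem \ref{local}(a). Since $|U-\bU_+|^3\lesssim E$, \eqref{Hineq} implies
\[
H(T+h)\le C_0E_0+CH(T)+ChH(T+h).
\]
Fix $h$ so that $Ch\le1/2$ and $h\sup|s'|\le\delta_1/2$. We show by induction that $H(nh)\le2C_0E_0$ if $E_0$ is small. For $n=0$ this follows from \eqref{Hineq}.

Suppose that it holds at $T=nh$. Then $|s-x_0|\le\delta_1$ on $[0,T+h]$, and by the last display $H(T+h)\le C_1E_0$, with $C_1$ independent of $n$. Apply \eqref{Hineq} on $[0,T]$ together with Proposition \ref{cubic}, and bound the integral over $T<t<T+h$ by $ChH(T+h)$ as before. This gives
\[
H(T+h)\le C_0E_0+\big(C_0\kappa+C_0C_\kappa(C_1E_0)^{1/2}+Ch\big)H(T+h).
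\]
We may decrease $h$ at the outset so that $Ch\le1/4$. Then take $\kappa=1/(8C_0)$, and finally $E_0$ small. The bracket is at most $1/2$, so $H(T+h)\le2C_0E_0$.

Hence $H(\infty)\le2C_0E_0$. This is the stated estimate, and Lemma \ref{reduction} gives the convergence.

To prove (b), suppose that it fails. Then there are solutions $U^n$ that do not converge to $\bU$, with $\|U_0^n-\bU\|_{L^2}\to0$. A subsequence converges in $L^2_{loc}$ to an entropy solution with data $\bU$. By (a) with $E_0=0$, this limit is $\bU$.

Let $s_n$ be the leading fronts, with $s_n(0)=s_0$. Fix $d\in(0,1)$ with $3d\le\inf\lambda_1(\bU_-)$, and let $r$ be small. Apply Lemma \ref{advance} with $\s=2d$. For $t_1$ in a bounded interval and $n$ large, it gives
\[
s_n(t_1+r)\ge\min\big(s_n(t_1),\,x_0-2dr\big)+dr .
\]
Iterate, and then let $r\to0$. We find $\liminf s_n(t)\ge x_0$ for $t>(x_0-s_0)/d$. Also $\limsup s_n(t)\le x_0$, since $U^n\to\bU$.

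Choose such a time $t$ for which, along a subsequence, $U^n(t)\to\bU$ in $L^2_{loc}$ and each $U^n$ is an entropy solution with data $U^n(t)$ from time $t$ on. Almost every time has these properties. Far to the right, $U^n(t)-\bU_+$ tends to $0$ in $L^2$, by the energy inequality in the straight pipe. So
\[
|s_n(t)-x_0|^2+\int_{s_n(t)}^\infty|U^n(t)-\bU_+|^2dx\to0 .
\]
By (a), $U^n$ converges to $\bU$ for large $n$. This contradiction completes the proof of Theorem \ref{local}. \hfill$\Box$

\end{document}
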